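\documentclass[12pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pto}{\stackrel{p}{\to}}
\newcommand{\dto}{\stackrel{d}{\to}}

\begin{document}
\title{The Exact Limits of Cluster-Robust Inference:\\ with a Critical Exponent for Each Coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conventional cluster-robust (CR) inference can fail when cluster sizes have heavy tails. We determine how heavy they may be. When clusters are samples from heterogeneous populations, each regression coefficient has a depth $k\in\{1,2,\dots,\infty\}$. We give a condition on the distribution of cluster sizes, depending only on $k$, that is necessary and sufficient for the CR $t$-statistic to be asymptotically standard normal given the sizes. We assume neither a power law nor a finite mean. Under a power law, the critical exponent is one of $2,\,4/3,\,6/5,\dots$, or $1$. Hence a $t$-test can fail although its own score has finite variance, and it can work although the mean cluster size is infinite. For a single regressor, we also give a necessary and sufficient condition under arbitrary within-cluster dependence, with no assumption beyond i.i.d.\ clusters.
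\end{abstract}

\section{Introduction}

Empirical researchers cluster standard errors by states, industries and cities, and the sizes of these groups are far from equal. \citet{SW} pointed out the danger. They treat the cluster size $N_g$ as random and argue that conventional CR inference fails if $N_g$ follows a power law with exponent $\beta\in(1,2)$. \citet{CSW} sharpened this finding. They assume that $\E[N_g]<\infty$, and that the score and the cluster design matrix are attracted to stable laws with a common index $\alpha\in(1,2]$. They show that the CR $t$-statistic is then asymptotically normal if and only if $\alpha=2$.

Three questions remain. What happens when there is no stable attraction? What happens when the mean cluster size is infinite, as under Zipf's law ($\beta=1$)? And is two the critical exponent for every coefficient of a regression?

Our main theorem addresses all three for clusters that are random samples from heterogeneous populations. We attach to each coefficient a depth $k$, which counts the steps that cluster-specific effects need to reach it through the other regressors. We then characterize the size distributions under which its $t$-statistic is asymptotically standard normal given the sizes. Under a power law, the condition is $\beta\ge2$ for $k=1$, $\beta>2k/(2k-1)$ for $2\le k<\infty$, and $\beta\ge1$ for $k=\infty$. For $k\in\{1,\infty\}$, the same conditions characterize unconditional normality.

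Our second theorem concerns a single regressor and assumes only that clusters are i.i.d. The $t$-statistic is asymptotically standard normal if and only if the score is centered and in the domain of attraction of the normal law, and the largest leverage of a cluster vanishes. As a by-product, we find how strongly large clusters must be downweighted to restore valid inference.

\section{Relation to the Literature}

\citet{DMN} and \citet{HL} give sufficient conditions for CR inference with deterministic cluster sizes. On the negative side, \citet{KS} show that one large cluster can preclude consistent variance estimation, and \citet{DBD} give conditions under which it makes least squares inconsistent. The weighting by $1/N_g$ proposed by \citet{SW} is extended to $Z$-estimators by \citet{YTT}.

The closest work is \citet{SW} and \citet{CSW}, whose sampling framework of random cluster sizes we adopt. Our results differ in three respects. First, we do not assume stable attraction. Second, we allow infinite means, and we derive the negligibility of leverage instead of assuming a law of large numbers for the design. Third, we allow the score of interest to have a lighter tail than the other scores and the design matrix, which produces the new exponents. On the other hand, our Theorem \ref{t:main} restricts the form of within-cluster dependence, and our Theorem \ref{t:one} has one regressor.

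Finally, we build on the theory of self-normalized sums \citep{LMRS}. \citet{GGM} characterized their asymptotic normality for i.i.d.\ summands, and \citet{LLSSX} did so for independent triangular arrays. These results do not directly cover the CR statistic, whose denominator is built from residuals. With heavy-tailed cluster sizes, residual scores need not be close to true scores. We borrow from these papers the integral formulas for moments of self-normalized sums and the observation that one dominant summand creates an atom at $\pm1$.

\section{Review of the Cluster-Robust $t$-Statistic}

Consider the model $Y_{gi}=X_{gi}'\theta+U_{gi}$, with $X_{gi}\in\mathbb R^d$, for $i=1,\dots,N_g$ and $g=1,\dots,G$. Write
\[
N=\sum_gN_g,\qquad \Xi_g=\sum_{i=1}^{N_g}X_{gi}X_{gi}',\qquad S_g=\sum_{i=1}^{N_g}X_{gi}U_{gi},\qquad \widehat Q=\sum_g\Xi_g .
\]
The least squares estimator satisfies $\widehat\theta-\theta=\widehat Q^{-1}\sum_gS_g$. For $r\ne0$, the CR $t$-statistic for $r'\theta$ is
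\[
T(r)=\frac{r'(\widehat\theta-\theta)}{\widehat\sigma},\qquad \widehat\sigma^2=\sum_g\psi_g^2,\qquad \psi_g=r'\widehat Q^{-1}\{S_g-\Xi_g(\widehat\theta-\theta)\}.
\]
We set undefined ratios to zero and omit finite-sample factors that tend to one. We say that $T(r)$ is \emph{valid} if $T(r)\dto\N(0,1)$ as $G\to\infty$. We say that it is \emph{conditionally valid} if
\[
\sup_t\big|\P(T(r)\le t\mid N_1,\dots,N_G)-\Phi(t)\big|\pto0 .
\]
The latter implies the former, and it is the notion delivered by the literature with deterministic sizes.

We use two classical facts. First, for i.i.d.\ $Y_g\ge0$ with $\P(Y_g>0)>0$,
\begin{equation}\label{e:rs}
\frac{\max_gY_g}{\sum_gY_g}\pto0
\iff \frac{x\P(Y_g>x)}{\E[Y_g\wedge x]}\to0
\iff \frac{\sum_gY_g}{a_G}\pto1\text{ for some constants }a_G
\end{equation}
\citep[see][Chapter 8]{OB,BGT}. Such a variable is called \emph{relatively stable}. A finite mean is sufficient. A variable whose tail is regularly varying with exponent $\beta$ is relatively stable if and only if $\beta\ge1$. Second, for i.i.d.\ real $Y_g$, \citet{GGM} prove that
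\begin{equation}\label{e:ggm}
\frac{\sum_gY_g}{(\sum_gY_g^2)^{1/2}}\dto\N(0,1)\iff Y_g^2\text{ is relatively stable and }\E[Y_g]=0 .
\end{equation}
Relative stability of $Y_g^2$ means that $Y_g$ is in the domain of attraction of the normal law, and it implies $\E|Y_g|^p<\infty$ for $p<2$.

\section{A Necessary and Sufficient Condition on Cluster Sizes}\label{s:main}

Suppose that each cluster is a random sample from its own population $\pi_g$.

\begin{assumption}\label{a:1}
The following conditions hold.
\begin{enumerate}
\item Clusters are i.i.d. The random probability measure $\pi_g$ is independent of $N_g\ge1$. Given $(\pi_g,N_g)$, the pairs $(X_{gi},U_{gi})_{i\ge1}$ are i.i.d.\ with law $\pi_g$, and the first $N_g$ are sampled.
\item $\E[\|X_{gi}\|^4+U_{gi}^2+\|X_{gi}U_{gi}\|^2]<\infty$, and $Q=\E[X_{gi}X_{gi}']$ is positive definite. Also, $\E[U_{gi}|X_{g1},X_{g2},\dots]=0$ and $\mathrm{Var}(U_{gi}|X_{gi},\pi_g)>0$ almost surely.
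\item $N_g$ is bounded, or $\liminf_{x\to\infty}\P(N_g>2x)/\P(N_g>x)<1$.
\end{enumerate}
\end{assumption}

Part 1 keeps the independence of cluster sizes assumed by \citet{SW}. By de Finetti's theorem, the rest of it amounts to exchangeability within clusters. It covers random effects, random coefficients and cluster-level regressors. Part 2 imposes moments on individuals only, and requires some idiosyncratic noise. Part 3 excludes only slowly varying tails. It holds whenever $\E[N_g^\epsilon]<\infty$ for some $\epsilon>0$.

Define
\[
H_g=\E[X_{gi}X_{gi}'|\pi_g],\qquad W_g=\E[X_{gi}U_{gi}|\pi_g].
\]
Thus $W_g$ is the cluster-specific effect on the score, and $H_g-Q$ is the cluster-specific effect on the design. Let $\mathcal D$ and $\mathcal W$ be the linear spans of the supports of $H_g-Q$ and $W_g$. The \emph{depth} of $r$ is the smallest $k\ge1$ such that
\[
r'Q^{-1}(AQ^{-1})^{k-1}B\ne0\quad\text{for some }A\in\mathcal D,\ B\in\mathcal W,
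\]
and it is $\infty$ if there is no such $k$. By the Cayley--Hamilton theorem, $k\in\{1,\dots,d,\infty\}$. The depth does not depend on the distribution of $N_g$. To each depth we attach a condition on that distribution:
\begin{align*}
(\mathrm C_1)\qquad&\textstyle\max_gN_g^2\big/\sum_gN_g^2\pto0;\\
(\mathrm C_k)\qquad&x^{2k/(2k-1)}\,\P(N_g>x)\to0\text{ as }x\to\infty\qquad(2\le k\le d);\\
(\mathrm C_\infty)\qquad&\textstyle\max_gN_g\big/N\pto0 .
\end{align*}
These conditions become weaker as the depth increases.

\begin{theorem}\label{t:main}
Suppose that Assumption \ref{a:1} holds and that $r$ has depth $k$.
\begin{enumerate}
\item[(a)] $T(r)$ is conditionally valid if and only if $(\mathrm C_k)$ holds.
\item[(b)] If $k\in\{1,\infty\}$, then $T(r)$ is valid if and only if $(\mathrm C_k)$ holds.
\item[(c)] Whatever the depth, $T(r)$ is not valid if $(\mathrm C_\infty)$ fails.
\end{enumerate}
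\end{theorem}

\noindent The proof is in Appendix \ref{p:main}. If $\P(N_g>x)\sim cx^{-\beta}$ with $\beta>0$, the theorem reads as follows.
\begin{center}
\begin{tabular}{lccccc}
\hline\hline
Depth & $1$ & $2$ & $3$ & $2\le k\le d$ & $\infty$\\
Conditionally valid iff & $\beta\ge2$ & $\beta>4/3$ & $\beta>6/5$ & $\beta>\frac{2k}{2k-1}$ & $\beta\ge1$\\
\hline\hline
\end{tabular}
\end{center}

To see where these exponents come from, let $h=\sum_g(N_g/N)^2$. Cluster-specific effects move $\widehat Q/N$ and $\sum_gS_g/N$ by amounts of order $\sqrt h$. At depth $k$, they first reach $r'\widehat\theta$ through a product of $k$ such errors. This product competes with idiosyncratic noise of order $N^{-1/2}$, and $(\mathrm C_k)$ ensures that $Nh^k\pto0$.

\begin{remark}[The Usual Condition]
If $\E[N_g]<\infty$ and $2\le k\le d$, then $(\mathrm C_k)$ is equivalent to $\max_gN_g^{2k}/N^{2k-1}\pto0$. Setting $k=1$ in this expression gives the condition $\max_gN_g^2/N\to0$ of \citet{HL}, which is stronger than $(\mathrm C_1)$.
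\end{remark}

\begin{remark}[Centered Scores]
Theorem 1 of \citet{SW} states that the cluster score inherits the exponent $\beta$ when individual scores have lighter tails. Its proof treats individual scores as nonnegative. For centered scores, the conclusion depends on the design. If $k\ge2$ and $\beta>1$, then $r'Q^{-1}S_g$ has finite variance.
\end{remark}

\section{Examples}

Let $U_{gi}=\eta_g+\varepsilon_{gi}$, where the centered and nondegenerate components $\eta_g$ and $\varepsilon_{gi}$ are independent of each other and of the regressors. Let the regression contain an intercept.

If all regressors are constant within clusters, then every $r$ has depth one, and $\beta\ge2$ is needed. If the only other regressor is a treatment randomized across individuals with a common probability, then its coefficient has infinite depth, and even Zipf's law is harmless.

For an intermediate case, let $X_{gi}=(1,X_{gi2},X_{gi3})'$ with $Q=I$. Suppose that $X_{gi3}$ has mean zero in every cluster, while the mean of $X_{gi2}$ and its covariance with $X_{gi3}$ vary across clusters. Then $\mathcal W$ is spanned by the first two coordinate vectors, and the coefficient of $X_{gi3}$ has depth two. Its critical exponent is $4/3$.

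The next result shows that every finite depth occurs, and that the new exponents cannot be lowered for unconditional validity either.

\begin{proposition}\label{t:ex}
For each $k\ge2$, there are a distribution of $\pi_g$ with $d=k$ and an $r$ of depth $k$ with the following property. If $\P(N_g>x)\sim cx^{-\beta}$ with $1<\beta<2k/(2k-1)$, then Assumption \ref{a:1} holds and $r'Q^{-1}S_g$ is centered with finite variance, but $T(r)$ is not valid.
\end{proposition}

\noindent The proof is in Appendix \ref{p:ex}. Thus a diagnostic that inspects only the tail of the score of interest can miss a failure.

\section{Arbitrary Within-Cluster Dependence}

We now drop Assumption \ref{a:1}. The dependence within a cluster is unrestricted and may be related to its size. We do not assume that any moment exists, or that the model is correctly specified. For $d=1$, write $T=T(1)$.

\begin{theorem}\label{t:one}
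Let $d=1$, and let $(\Xi_g,S_g)$ be i.i.d. Then $T$ is valid if and only if $\Xi_g$ and $S_g^2$ are relatively stable and $\E[S_g]=0$.
\end{theorem}

\noindent The proof is in Appendix \ref{p:one}. The difficulty lies in necessity. High leverage can shrink $|T|$, while a skewed heavy-tailed score can inflate it. The theorem shows that the two effects never cancel.

The theorem also applies to least squares with weights $N_g^{-\lambda}$, which replaces $(\Xi_g,S_g)$ by $N_g^{-\lambda}(\Xi_g,S_g)$. The case $\lambda=1$ is the weighted CR method of \citet{SW}.

\begin{corollary}\label{t:cor}
Let $d=1$, let clusters be i.i.d., and let the tail of $N_g$ be regularly varying with exponent $\beta>0$. Suppose that $\E[S_g|N_g]=0$. Suppose also that, for some $\gamma\in[0,2]$, the conditional laws of $\Xi_g/N_g$ and $S_g^2/N_g^\gamma$ given $N_g$ are uniformly integrable, with means bounded away from zero. For $\lambda\in[0,1]$, the weighted $t$-statistic is valid if and only if
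\[
\beta\ge\max\{1-\lambda,\ \gamma-2\lambda\}.
\]
\end{corollary}

Here $\gamma$ measures the strength of dependence. Even at $\gamma=2$, the weights $N_g^{-1/2}$ suffice for every $\beta\ge1$, and the weights $N_g^{-1}$ suffice for every $\beta>0$.

With several regressors, \eqref{e:ggm} gives a similar criterion as long as the score of interest is not dominated by the others. Write $\Lambda(Y)=\|\sum_gY_g\|+(\sum_g\|Y_g\|^2)^{1/2}$.

\begin{proposition}\label{t:multi}
Let $(\Xi_g,S_g)$ be i.i.d., and suppose that $\widehat Q/a_G\pto Q_0$ for some constants $a_G$ and a positive definite $Q_0$. Let $v=Q_0^{-1}r$, and suppose that $\Lambda(S)=O_p(\Lambda(v'S))$. Then $T(r)$ is valid if and only if $(v'S_g)^2$ is relatively stable and $\E[v'S_g]=0$.
\end{proposition}

\noindent Both results are proved in Appendix \ref{p:cor}. Proposition \ref{t:ex} shows that the condition on $\Lambda$ cannot be dropped.

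\section{Summary and Discussions}

Whether CR inference tolerates large clusters depends on the coefficient. The exponent two is exact for coefficients that cluster-specific effects reach directly. For the others, the critical exponent is $2k/(2k-1)$ or one. For a single regressor, validity is characterized without any assumption on moments, tails or within-cluster dependence.

Two gaps remain in Theorem \ref{t:main}. First, for $2\le k\le d$, we prove that $(\mathrm C_k)$ is necessary for conditional validity in every design. For unconditional validity, we prove only part (c) and Proposition \ref{t:ex}. We have not ruled out special designs in which non-normal conditional limits average to a normal law. Second, slowly varying size distributions are covered only by Theorem \ref{t:one}.

\appendix
\section*{Appendix}

Throughout, $c$ and $C$ denote positive constants that may change between occurrences, and $\bar F(x)=\P(N_g>x)$. A \emph{Poisson sample of mean $\tau$} consists of a Poisson$(\tau)$ number of i.i.d.\ clusters. Its clusters in disjoint sets form independent Poisson samples. Limits in law or in probability as $G\to\infty$ also hold for Poisson samples as $\tau\to\infty$.

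We say that $T(r)$ \emph{exceeds} $t$ if $\widehat Q$ is invertible, $r'(\widehat\theta-\theta)\neq0$, and $|r'(\widehat\theta-\theta)|\ge t\widehat\sigma$. This includes the case $\widehat\sigma=0$. If $T(r)$ is valid, then
\begin{equation}\label{e:tail}
\limsup\P(T(r)\text{ exceeds }t)\le2e^{-t^2/2}\qquad\text{for every }t>0.
\end{equation}

\section{Proofs}

\subsection{Auxiliary Lemmas}

\begin{lemma}\label{l:transfer}
Let $(N_g,\zeta_g)$ be i.i.d.\ with $\zeta_g\ge0$, and let $Y_g>0$ be a function of $N_g$. Suppose that the conditional laws of $\zeta_g$ given $N_g$ are uniformly integrable, with means bounded away from zero. Then $Y_g\zeta_g$ is relatively stable if and only if $Y_g$ is.
\end{lemma}

\begin{proof}
If $Y_g$ is relatively stable, condition on the sizes. Truncating $\zeta_g$ gives $\max_gY_g\zeta_g/\sum_gY_g\pto0$ and $\sum_gY_g\zeta_g/\sum_gY_g\ge c-o_p(1)$. Conversely, there is $\epsilon\in(0,1)$ with $\P(\zeta_g>\epsilon|N_g)\ge\epsilon$. Hence $\P(Y_g\zeta_g>\epsilon x)\ge\epsilon\P(Y_g>x)$. Jensen's inequality gives $\E[Y_g\zeta_g\wedge\epsilon x]\le C\E[Y_g\wedge x]$. Now apply \eqref{e:rs}.
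\end{proof}

\begin{lemma}\label{l:window}
Suppose that Assumption \ref{a:1}.3 holds and that $\limsup x^\gamma\bar F(x)/\E[N_g\wedge x]>0$ for some $\gamma\ge1$. Then there is $c>0$ such that, along a sequence $x\to\infty$,
\[
x^\gamma\bar F(x)\ge c\,\E[N_g\wedge x]\qquad\text{and}\qquad\P(x<N_g\le2x)\ge c\bar F(x).
\]
\end{lemma}

\begin{proof}
Choose $\vartheta\in[3/4,1)$ such that $\bar F(2y)\le\vartheta^2\bar F(y)$ for arbitrarily large $y$. Let $q(x)=\E[N_g\wedge x]/\{x^\gamma\bar F(x)\}$. There are arbitrarily large $x\ge1$ with $q(x)\le C$, where $C\ge2$. Starting from one of them, double $x$ until $\bar F(2x)\le\vartheta\bar F(x)$. This procedure stops, since two consecutive doublings cover any later interval $[y,2y]$. Before it stops, the bound $\E[N_g\wedge2x]\le\E[N_g\wedge x]+x\bar F(x)$ gives $q(2x)\le\frac23\{q(x)+1\}\le C$.
\end{proof}

The next lemma finds cluster weights under which the estimate is not small but the standard error is. The penalization is in the spirit of \citet{Ek}.

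\begin{lemma}\label{l:weights}
Fix positive semidefinite $H_1,\dots,H_n$ whose sum is positive definite, and fix $W_i\in\mathrm{range}(H_i)$. For $\nu\in(0,\infty)^n$, define
\[
Q_\nu=\sum_i\nu_iH_i,\qquad\theta_\nu=Q_\nu^{-1}\sum_i\nu_iW_i,\qquad L(\nu)=r'\theta_\nu,
\]
and $L_i=\partial L/\partial\nu_i=r'Q_\nu^{-1}(W_i-H_i\theta_\nu)$. Then $\theta_\nu$ is bounded. Moreover, there is $C_0$ such that, for every small $\lambda>0$, some $\nu\in[\lambda^{C_0},n]^n$ satisfies
\[
|L(\nu)|\ge|L(\mathbf 1)|\qquad\text{and}\qquad\sum_i\nu_iL_i(\nu)^2\le n\lambda^2 .
\]
\end{lemma}

\begin{proof}
For a fixed matrix $X$ of full column rank, $(X'\Omega X)^{-1}X'\Omega$ is bounded over all positive diagonal $\Omega$ \citep{St}. Stack the matrices $H_i^{1/2}$ to form $X$. It follows that $Q_\nu^{-1}\nu_iH_i$ is bounded in $\nu$, and hence so is $\theta_\nu$.

Assume $L(\mathbf 1)\ge0$, changing the sign of $r$ if necessary. For $\nu_0\in(0,1)$, let $\nu$ maximize $L(\nu)-\lambda\sum_i(1-\sqrt{\nu_i})^2$ over $[\nu_0,\infty)^n$. A maximizer exists because $L$ is bounded, and it satisfies $L(\nu)\ge L(\mathbf 1)$. The first-order conditions are
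\begin{equation}\label{e:foc}
\nu_iL_i\le\lambda(\nu_i-\sqrt{\nu_i}),\qquad\text{with equality if }\nu_i>\nu_0 .
\end{equation}
Relabel so that $\nu_1\ge\dots\ge\nu_n$. Since $\sum_i\nu_iL_i=0$, we have $\nu_1\ge1$.

Suppose that $\nu_{j+1}\le1/4$, and let $R=\sum_{i>j}\nu_i(W_i-H_i\theta_\nu)$. Then $\|R\|\le C\nu_{j+1}$. By the normal equations, $R$ lies in the range of $\sum_{i\le j}H_i$. Hence $R=\sum_{i\le j}H_iu$ with $\|u\|\le C\nu_{j+1}$, and so $\|Q_\nu^{-1}R\|\le C\nu_{j+1}/\nu_j$. On the other hand, \eqref{e:foc} gives
\[
r'Q_\nu^{-1}R=\sum_{i>j}\nu_iL_i\le-\lambda\sqrt{\nu_{j+1}}/2 .
\]
Therefore $\nu_{j+1}\ge\min\{1/4,\,c\lambda^2\nu_j^2\}$ for every $j$. Iterating gives $\nu_n\ge\lambda^{C_0}$ for small $\lambda$, with $C_0$ independent of $\nu_0$.

Take $\nu_0<\lambda^{C_0}$. Then \eqref{e:foc} holds with equality, so $\sum_i\nu_i=\sum_i\sqrt{\nu_i}$. This implies $\sum_i\nu_i\le n$ and $\sum_i\nu_iL_i^2=\lambda^2\sum_i(\sqrt{\nu_i}-1)^2\le n\lambda^2$.
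\end{proof}

\subsection{Proof of Theorem \ref{t:main}}\label{p:main}

Replacing $X_{gi}$ by $Q^{-1/2}X_{gi}$ and $r$ by $Q^{-1/2}r$, we may assume $Q=I$. Let $z_g=(H_g-I,W_g)$, and let $\Gamma$ be its covariance. As $H_g$ is a function of $(X_{gi})_{i\ge1}$, exogeneity gives $\E[W_g|H_g]=0$. Thus $z_g$ is centered, and $\Gamma=\mathrm{diag}(\Gamma_D,\Gamma_W)$ has range $\mathcal D\times\mathcal W$. Also, $W_g\in\mathrm{range}(H_g)$ almost surely. Define $\xi_g=(\xi_g^H,\xi_g^W)$ by
\[
(\Xi_g,S_g)=N_g(H_g,W_g)+\sqrt{N_g}\,\xi_g .
\]
Then $\E[\xi_g|\pi_g,N_g]=0$, and $\E[\|\xi_g\|^2|N_g]$ is a finite constant.

\medskip\noindent\textit{Step 1: an expansion.}
Let $f(A,B)=r'(I+A)^{-1}B$ and $f_k(A,B)=r'(-A)^{k-1}B$. By the definition of depth and the Neumann series, the restriction of $f$ to $\mathcal D\times\mathcal W$ satisfies
\[
f(z)=f_k(z)+O(\|z\|^{k+1}),\qquad\nabla f(z)=\nabla f_k(z)+O(\|z\|^k)\qquad\text{as }z\to0 .
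\]
If $k=\infty$, this restriction vanishes, and we read $f_k$ and $h^{k/2}$ as zero.

Condition on a sequence of size configurations with $h=\sum_gp_g^2\to0$, where $p_g=N_g/N$. Note that $N^{-1}\le h$. Put
\[
\bar z=\sum_gp_gz_g,\qquad\bar\xi=N^{-1}\sum_g\sqrt{N_g}\xi_g,\qquad\hat z=\bar z+\bar\xi .
\]
Direct calculation gives
\[
r'(\widehat\theta-\theta)=f(\hat z),\qquad\psi_g=p_g\nabla f(\hat z)\cdot(z_g+\xi_g/\sqrt{N_g}-\hat z).
\]
By second moments, $\bar z$ and $(\sum_gp_g^2\|z_g\|^2)^{1/2}$ are $O_p(\sqrt h)$. Likewise, $\bar\xi$ and $(\sum_gN_g\|\xi_g\|^2)^{1/2}/N$ are $O_p(N^{-1/2})$. Furthermore, $\nabla f(0)\cdot(A,B)=r'B$ for all $(A,B)$, and $\nabla f(\hat z)-\nabla f(\bar z)=O_p(N^{-1/2})$. Hence
\begin{equation}\label{e:exp}
\begin{aligned}
r'(\widehat\theta-\theta)&=f_k(\bar z)+r'\bar\xi^W+R_0,\\
\psi_g&=p_g\nabla f_k(\bar z)\cdot z_g+\sqrt{N_g}\,r'\xi_g^W/N+R_g,\\
\Big(\sum_{g\ge0}R_g^2\Big)^{1/2}&=O_p\big(\sqrt h\,(h^{k/2}+N^{-1/2})\big).
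\end{aligned}
\end{equation}

\medskip\noindent\textit{Step 2: $(\mathrm C_k)$ implies conditional validity.}
By passing to almost surely convergent subsequences, we may treat the sizes as deterministic.

Let $k=1$. The leading terms in \eqref{e:exp} are $\sum_gr'S_g/N$ and $r'S_g/N$, and the remainder is $o_p(\sqrt h)$. Given $N_g$, the variable $r'S_g/N_g$ is centered, with variance at least $\E(r'W_g)^2>0$. Its square is uniformly integrable by Jensen's inequality. Under $(\mathrm C_1)$, the Lindeberg theorem and the weighted law of large numbers for squares give the claim.

Let $k\ge2$. Then $r'S_g=\sqrt{N_g}\,r'\xi_g^W$, and the conditional variance of $r'\xi_g^W$ is a positive constant. As $N_g\to\infty$, this variable converges in law to a normal mixture with the same variance, so its square is uniformly integrable. The preceding argument therefore applies if $\max_gp_g\to0$ and $Nh^k\to0$, because the terms involving $f_k$ are then $o_p(N^{-1/2})$. For $k=\infty$, this is $(\mathrm C_\infty)$. For finite $k$, put $\gamma=2k/(2k-1)\in(1,2)$. Condition $(\mathrm C_k)$ gives $\E[N_g]<\infty$. Truncation at $\epsilon G^{1/\gamma}$, with $\epsilon$ arbitrary, gives $\sum_gN_g^2=o_p(G^{2/\gamma})$. Thus $Nh^k=(\sum_gN_g^2)^k/N^{2k-1}\pto0$.

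\medskip\noindent\textit{Step 3: part (c) for finite $k$.}
Suppose that $(\mathrm C_\infty)$ fails. By \eqref{e:rs}, Lemma \ref{l:window} applies with $\gamma=1$. Let $x\to\infty$ along the resulting sequence, and call a cluster \emph{large} if $N_g>x$.

The average $\bar z_n$ of $n$ independent copies of $z_g$ satisfies $n^{k/2}f(\bar z_n)\dto f_k(z^*)$, where $z^*\sim\N(0,\Gamma)$. This limit is almost surely nonzero. Moreover, almost every value $z$ of $z_g$ satisfies $\liminf_{\epsilon\downarrow0}\epsilon^{-q}\P(\|z_g-z\|\le\epsilon)>0$, where $q$ is the dimension of $z_g$ \citep[Theorem 2.12]{Ma}. We can therefore fix \emph{types} $(H_i,W_i)_{i\le n}$ that have this small-ball property, satisfy the hypotheses of Lemma \ref{l:weights}, and have $L(\mathbf 1)\ne0$.

Fix a small $\lambda$, and take $\nu$ from that lemma. Put $M=\lceil\lambda^{-2C_0-1}\rceil$, $\epsilon=1/M$, $m_i=\lceil M\nu_i\rceil$ and $m=\sum_im_i\le CM$. The constants below do not depend on $\lambda$. By the pigeonhole principle, there is $y\in[x,2x)$ with $\P(y<N_g\le y+\epsilon x)\ge c\epsilon\bar F(x)$. In a Poisson sample of mean $\epsilon/\bar F(x)$, consider the following event.
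\begin{enumerate}
\item[(i)] There are exactly $m$ large clusters, all with sizes in $(y,y+\epsilon x]$.
\item[(ii)] They can be assigned to types, $m_i$ of them to type $i$, so that $(H_g,W_g)$ is within $\epsilon$ of the assigned type and $\|\xi_g\|/\sqrt{N_g}\le\epsilon$.
\item[(iii)] The other clusters satisfy $\sum(\|\Xi_g\|+\|S_g\|)\le C\epsilon x$.
\end{enumerate}
The number of large clusters is Poisson$(\epsilon)$. The bound on $\xi_g$ holds with probability tending to one as $x\to\infty$. The sum in (iii) has mean at most $C\epsilon\E[N_g\wedge x]/\bar F(x)\le C\epsilon x$, so (iii) has probability at least $1/2$ for a suitable $C$. For large $x$, the event thus has probability at least
\[
\frac14\cdot\frac{e^{-\epsilon}\epsilon^m}{m!}\,(c\epsilon^{q+1})^m\ge e^{-CM\log M}.
\]

On this event, $\widehat Q/(My)=Q_\nu+O(\epsilon)$ and $\sum_gS_g/(My)=\sum_i\nu_iW_i+O(\epsilon)$. We also have $\|Q_\nu^{-1}\|\le C\lambda^{-C_0}$ and $\epsilon\lambda^{-2C_0}\le\lambda$. It follows that $r'(\widehat\theta-\theta)=L(\nu)+O(\lambda)$, and that $\psi_g=\{L_i(\nu)+O(\lambda)\}/M$ for a large cluster of type $i$. The other clusters satisfy $\sum|\psi_g|\le C\lambda/M$. Since $m_i\le2M\nu_i$, Lemma \ref{l:weights} gives $\widehat\sigma^2\le C\lambda^2/M$. Hence $T(r)$ exceeds $c\sqrt M/\lambda$.

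If $T(r)$ were valid, \eqref{e:tail} would give $e^{-CM\log M}\le2e^{-cM/\lambda^2}$. This is false for small $\lambda$, because $\log M=O(\log(1/\lambda))$.

\medskip\noindent\textit{Step 4: part (c) for $k=\infty$.}
Take $x\to\infty$ as in Step 3. Let $F(\Xi,S)=r'\Xi^{-1}S$, $\hat u_g=(\Xi_g,S_g)/x$ and $u_g=N_g(H_g,W_g)/x$. Then
\[
r'(\widehat\theta-\theta)=F\Big(\sum_j\hat u_j\Big),\qquad\psi_g=\nabla F\Big(\sum_j\hat u_j\Big)\cdot\hat u_g .
\]
The inverse of $tI+A$ is a polynomial in $A$. Hence $F$ vanishes, wherever it is defined, on the linear space $\{(tI+A,B):t\in\mathbb R,A\in\mathcal D,B\in\mathcal W\}$. This space contains every $u_g$, so
\begin{equation}\label{e:null}
F\Big(\sum_ju_j\Big)=0,\qquad\nabla F\Big(\sum_ju_j\Big)\cdot u_g=0 .
\end{equation}

Let $\Gamma_g$ be the covariance of $(X_{gi}X_{gi}',X_{gi}U_{gi})$ given $\pi_g$. If $(A,B)$ is in its kernel, then $(B'X_{gi})^2\,\mathrm{Var}(U_{gi}|X_{gi},\pi_g)=0$, and so $H_gB=0$. Therefore the range of $\Gamma_g$ contains $\{0\}\times\mathrm{range}(H_g)$. Since $\E[H_g]=I$, adding an independent $H_g$ to a singular positive semidefinite matrix raises its rank with positive probability. Thus $H_1+\dots+H_d$ is positive definite with positive probability.

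Fix a large $K$ and a small $\delta$. The constants below do not depend on $\delta$. In a Poisson sample of mean $\delta/\bar F(x)$, consider the following event.
\begin{enumerate}
\item[(i)] There are exactly $d$ large clusters, all of size at most $2x$.
\item[(ii)] For these clusters, $\sum H_g\succeq I/K$, $\|z_g\|\le K$, and the nonzero eigenvalues of $\Gamma_g$ lie in $[1/K,K]$.
\item[(iii)] For these clusters, $\|\xi_g-(0,\sqrt{N_g/x}\,H_gr)\|<\sqrt\delta$.
\item[(iv)] The other clusters satisfy $\sum(\|u_g\|+\|\hat u_g\|)\le C\delta$ and $\|\sum\sqrt{N_g}\xi_g\|^2+\sum N_g\|\xi_g\|^2\le C\delta x$.
\end{enumerate}
Part (i) has probability at least $c\delta^d$, and (ii) has positive conditional probability. Given $\pi_g$, we have $\xi_g\dto\N(0,\Gamma_g)$, and the center of the ball in (iii) is a bounded point of the range of $\Gamma_g$. By Fatou's lemma, (iii) has conditional probability at least $c\delta^{C}$ for large $x$. Markov's inequality gives (iv) probability at least $1/2$. The event thus has probability at least $c\delta^C$.

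Now replace every $S_g$ by $S_g-\Xi_gr/\sqrt x$. This lowers $r'(\widehat\theta-\theta)$ by $\|r\|^2/\sqrt x$ and changes no $\psi_g$. It turns $\hat u_g$ into $u_g+\zeta_g/\sqrt x$, where $\zeta_g=\sqrt{N_g/x}\,\xi_g-(0,\Xi_gr/x)$. On the event, and for large $x$,
\[
\Big\|\sum_g\zeta_g\Big\|+\Big(\sum_g\|\zeta_g\|^2\Big)^{1/2}\le C\sqrt\delta,\qquad\sum_g\|u_g\|\le C .
\]
By (ii), $F$ and $\nabla F$ are uniformly Lipschitz near $\sum_gu_g$. Hence \eqref{e:null} gives
\[
r'(\widehat\theta-\theta)=\{\|r\|^2+O(\sqrt\delta)\}/\sqrt x,\qquad\widehat\sigma\le C\sqrt{\delta/x}.
\]
So $T(r)$ exceeds $c/\sqrt\delta$ with probability at least $c\delta^C$. For small $\delta$, this is incompatible with \eqref{e:tail}. This proves (c), and hence necessity in (a) and (b) for $k=\infty$.

\medskip\noindent\textit{Step 5: for $k=1$, validity implies $(\mathrm C_1)$.}
By (c), $h\pto0$. Order the sizes as $N_{(1)}\ge N_{(2)}\ge\cdots$. Put $\rho_j^2=\sum_{l>j}N_{(l)}^2$ and $V^2=\sum_g(r'S_g)^2$. By \eqref{e:exp},
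\begin{equation}\label{e:k1}
Nr'(\widehat\theta-\theta)=\sum_gr'S_g+o_p(\rho_0),\qquad N\widehat\sigma=V+o_p(\rho_0).
\end{equation}

We claim that $N_{(j)}=O_p(\rho_j)$ for each $j\ge1$. Otherwise, $\P(N_{(j)}>M_G\rho_j)\ge c$ along a subsequence, for some $M_G\to\infty$. Select $\lfloor G/2\rfloor$ of the clusters at random. They form an i.i.d.\ sample. With probability tending to $2^{-j}$, this sample contains the $j$-th largest cluster and none of the $j-1$ larger ones. When both events occur, that cluster has $r'S_g=N_{(j)}\{r'W_g+o_p(1)\}$. The other selected clusters contribute $o_p(N_{(j)})$ to the right-hand sides of \eqref{e:k1}. Thus $|T(r)|$, computed from the subsample, approaches one on events of limiting probability at least $c2^{-j}\P(r'W_g\ne0)>0$. This contradicts validity. The claim gives $\rho_0=O_p(\rho_J)$ for every fixed $J$.

By the uniform integrability noted in Step 2, $\P(|r'S_g|\ge cN_g|N_g)\ge c$ for some $c\in(0,1)$. Cut the ordered clusters into consecutive blocks of length $J$, and give the $l$-th complete block the weight $N_{(lJ)}^2$. These weights sum to at least $\rho_J^2/J$. Each block contains a cluster with $|r'S_g|\ge cN_g$, except with probability at most $(1-c)^J$. By Markov's inequality, $V^2\ge c^2\rho_J^2/(2J)$ with probability at least $1-2(1-c)^J$. As $J$ is arbitrary, $\rho_0=O_p(V)$.

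Now \eqref{e:k1} gives $\sum_gr'S_g/V\dto\N(0,1)$. By \eqref{e:ggm}, $(r'S_g)^2$ is relatively stable. By Lemma \ref{l:transfer}, so is $N_g^2$.

\medskip\noindent\textit{Step 6: for $2\le k\le d$, conditional validity implies $(\mathrm C_k)$.}
First consider size configurations along which
\begin{equation}\label{e:three}
h\to0,\qquad\max_gp_g^2/h\to0,\qquad1/(Nh^k)\to0 .
\end{equation}
Then $\bar z/\sqrt h\dto z^*=(A^*,B^*)\sim\N(0,\Gamma)$ and $\sum_gp_g^2z_gz_g'/h\pto\Gamma$. Write $f_k(A,B)=a(A)'B$. By \eqref{e:exp},
\[
T(r)\dto T^*=\frac{a(A^*)'B^*}{\{a(A^*)'\Gamma_Wa(A^*)+\nabla_Af_k(z^*)'\Gamma_D\nabla_Af_k(z^*)\}^{1/2}} .
\]
This is a Wald-type statistic at a singular point, as studied by \citet{DX}. The nonzero polynomial $f_k$ is almost surely nonzero at $z^*$, and $\nabla_Af_k(z^*)\cdot A^*=(k-1)f_k(z^*)$. Both terms in the denominator are therefore almost surely positive. Since $A^*$ and $B^*$ are independent, deleting the second term would leave a standard normal variable. Hence $\E[T^{*2}]<1$, and $T^*$ is not standard normal. Consequently, there is $\epsilon>0$ with the following property. Whenever the three quantities in \eqref{e:three} are at most $\epsilon$, the conditional law of $T(r)$ is at Kolmogorov distance at least $\epsilon$ from $\Phi$.

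Suppose that $T(r)$ is conditionally valid but $(\mathrm C_k)$ fails. Let $\gamma=2k/(2k-1)$. The hypothesis of Lemma \ref{l:window} then holds. Indeed, otherwise $\log\E[N_g\wedge x]$ would have derivative $o(x^{-\gamma})$, which would give $\E[N_g]<\infty$ and then $(\mathrm C_k)$.

Take $x$ and $c$ from that lemma, fix an integer $m$, and use a Poisson sample of mean $1/\bar F(x)$. With probability at least $c^m/(2e\,m!)$, exactly $m$ sizes exceed $x$, none exceeds $2x$, and the other sizes sum to at most $2x^\gamma/c$. For large $x$, this event gives $N\le3x^\gamma/c$, and so
\[
\max_gp_g^2/h\le4/m,\qquad Nh^k\ge(mx^2)^k/N^{2k-1}\ge m^k(c/3)^{2k-1}.
\]
Also, $h\pto0$ by (c). For large fixed $m$, all three quantities are thus at most $\epsilon$ with probability bounded away from zero. This contradicts conditional validity.\qed

\subsection{Proof of Proposition \ref{t:ex}}\label{p:ex}

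Let $J$ be the $k\times k$ matrix with entries $1/4$ next to the diagonal and zeros elsewhere. Let $e_1,\dots,e_k$ be the coordinate vectors. Draw $(s_g,\eta_g)$ uniformly from $\{(\pm1,0),(0,\pm1)\}$. Given this pair, let $X_{gi}\sim\N(0,I+s_gJ)$ and $U_{gi}=\eta_ge_k'X_{gi}+\varepsilon_{gi}$, with independent standard normal $\varepsilon_{gi}$. Assumption \ref{a:1} holds with $Q=I$ and $z_g=(s_gJ,\eta_ge_k)$. The vector $r=e_1$ has depth $k$. Since $r'W_g=0$ and $\E[N_g]<\infty$, the score $r'S_g$ has finite variance.

By the stable limit theorem for sums and sums of squares,
\[
G^{-1/\beta}\Big(\sum_gN_gs_g,\ \sum_gN_g\eta_g,\ \big(\sum_gN_g^2s_g^2\big)^{1/2},\ \big(\sum_gN_g^2\eta_g^2\big)^{1/2}\Big)\dto(a,b,u,v),
\]
where all four limits are almost surely finite and nonzero. Thus $h$ has exact order $G^{2/\beta-2}$ in probability, and $Nh^k\pto\infty$. Since $s_g\eta_g=0$, the expansion \eqref{e:exp} gives
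\[
|T(r)|\dto\{(k-1)^2u^2/a^2+v^2/b^2\}^{-1/2}<|b|/v .
\]
The signs of $\eta_g$ are symmetric, so Fatou's lemma gives $\E[b^2/v^2]\le1$. The limit therefore has second moment less than one.\qed

\subsection{Proof of Theorem \ref{t:one}}\label{p:one}

Write
\[
A=\sum_gS_g,\quad V^2=\sum_gS_g^2,\quad Z=A/V,\quad w_g=\Xi_g/\widehat Q,\quad R=\sum_gw_g^2 .
\]
Then $T=A/D$, where $D^2=\sum_g(S_g-Aw_g)^2$, and $|D-V|\le|A|\sqrt R$. If $R\pto0$, it follows that $T\dto\N(0,1)$ if and only if $Z\dto\N(0,1)$. Also, $R\pto0$ means that $\Xi_g$ is relatively stable. In view of \eqref{e:ggm}, it remains to show that validity implies $R\pto0$.

Assume validity, so that $\P(\Xi_g>0)>0$ and $\P(S_g\ne0)>0$. We work with Poisson samples. For large $\tau$, define $a_\tau,b_\tau>0$ by
\[
\tau\E[(\Xi_g/a_\tau)\wedge1]=\tau\E[(S_g^2/b_\tau^2)\wedge1]=1 .
\]
In a sample of mean $K\tau$, the Laplace functional and the inequality $1-e^{-y}\ge(y\wedge1)/2$ give
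\begin{equation}\label{e:low}
\P(\widehat Q<a_\tau)\le e^{1-K/2},\qquad\P(V<b_\tau)\le e^{1-K/2}.
\end{equation}

\medskip\noindent\textit{Step 1: $Z$ has bounded moments.}
Let $\mu_\tau=\tau\E[S_g1\{|S_g|\le b_\tau\}]/b_\tau$. Suppose that $\mu_\tau\to\infty$ along a sequence. In a sample of mean $\tau/2$, no $|S_g|$ exceeds $b_\tau$ with probability at least $e^{-1/2}$. The sum of the truncated scores, divided by $b_\tau$, has mean $\mu_\tau/2$ and variance at most $1/2$. Hence $\liminf\P(A>0)\ge e^{-1/2}>1/2$, contradicting $\P(T<0)\to1/2$. The case $\mu_\tau\to-\infty$ is symmetric. Thus $|\mu_\tau|\le C$ for $\tau\ge\tau_0$, say.

Take a sample of mean $\tau$. For $1\le K\le\tau/\tau_0$, put $b=b_{\tau/K}$. Let $n_b$ count the scores with $|S_g|>b$, and let $A_b$ be the sum of the others. Then $|Z|\le\sqrt{n_b}+|A_b|/V$. The count $n_b$ is Poisson with mean at most $K$, and $\E[e^{\pm A_b/b}]\le e^{CK}$. With \eqref{e:low}, this gives $\P(|Z|>CK)\le Ce^{-K/2}$. The same bound holds for $K>\tau/\tau_0$, because $Z^2$ is at most the number of clusters. So every moment of $Z$ is bounded in $\tau$.

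\medskip\noindent\textit{Step 2: no cluster is large in both $\Xi_g$ and $S_g$.}
We claim that, for each $\eta\in(0,1)$,
\begin{equation}\label{e:disj}
\tau\P(\Xi_g>\eta a_\tau,\ |S_g|>\eta b_\tau)\to0 .
\end{equation}
Call such clusters \emph{special}. The left side is at most $1/\eta$. Suppose that it is at least $c$ along a sequence, and take a sample of mean $\delta\tau$ with $\delta$ small. Exactly one cluster is special with probability at least $c\delta/2$.

Let $\widehat Q',A',V'$ be computed from the other clusters. With probability at least $1-2\delta$, none of them has $\Xi_g>a_\tau$ or $|S_g|>b_\tau$. The truncated versions of $\widehat Q'$ and $V'^2$ have means at most $\delta a_\tau$ and $\delta b_\tau^2$. The truncated version of $A'$ has absolute mean at most $\delta b_\tau(|\mu_\tau|+1/\eta)$ and variance at most $\delta b_\tau^2$. Hence, with probability at least $1/2$ and independently of the special clusters,
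\[
\widehat Q'\le C\delta a_\tau,\qquad|A'|+V'\le C\sqrt\delta\,b_\tau,
\]
where $C$ does not depend on $\delta$. On both events, $|A|\ge\eta b_\tau/2$ and $\widehat Q\ge\eta a_\tau$. The residual scores $S_g-Aw_g$ sum to zero, so
\[
D\le V'+|A'|+2|A|\widehat Q'/\widehat Q\le C\sqrt\delta\,|A| .
\]
Thus $T$ exceeds $1/(C\sqrt\delta)$ with probability at least $c\delta/4$. This contradicts \eqref{e:tail} for small $\delta$.

\medskip\noindent\textit{Step 3: $Z$ and $R$ are asymptotically independent, and $\E[Z]\to0$.}
Take a sample of mean $\tau$. Fix $K\ge1$ and $\eta\in(0,1)$, and put $a=a_{\tau/K}$ and $b=b_{\tau/K}$. Let $I$ contain the clusters with $\Xi_g>\eta a$, and let $J$ contain the rest. The set $I$ has $O_p(1)$ elements, so \eqref{e:disj} gives $\sum_I|S_g|=o_p(b)$. Also,
\[
\mathrm{Var}\Big(\sum_J\Xi_g\Big)=\E\Big[\sum_J\Xi_g^2\Big]\le\eta Ka^2 .
\]
Let $Z_J$ be the self-normalized sum over $J$, and let $R_I=\sum_I\Xi_g^2/(\sum_I\Xi_g+\E[\sum_J\Xi_g])^2$. These two variables are independent. On the event $\{\widehat Q\ge a,V\ge b\}$, whose complement is controlled by \eqref{e:low}, we have
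\[
Z-Z_J=o_p(1),\qquad R-R_I=O_p(\sqrt{\eta K}),\qquad\Big|\sum_gS_gw_g\Big|\Big/V\le o_p(1)+\sqrt\eta ,
\]
where the $O_p$ bound is uniform for $\eta K\le1$. Let $\tau\to\infty$, then $\eta\to0$, then $K\to\infty$. We find that $\sum_gS_gw_g/V\pto0$, and that every subsequential limit $(Z^*,R^*)$ of $(Z,R)$ has independent components. Since $D^2=V^2-2A\sum_gS_gw_g+A^2R$,
\begin{equation}\label{e:lim}
Z^*\big/\sqrt{1+Z^{*2}R^*}\sim\N(0,1).
\end{equation}
In particular, $Z^*\ne0$ almost surely. By independence and the symmetry of the normal law, the product
\[
\E\big[e^{-t/Z^{*2}}1\{\pm Z^*>0\}\big]\cdot\E\big[e^{-tR^*}\big]
\]
is the same for both signs, for every $t>0$. Uniqueness of Laplace transforms shows that $Z^*$ is symmetric. By Step 1, $\E[Z]\to0$ as $\tau\to\infty$.

\medskip\noindent\textit{Step 4: $\E[Z^2]\to1$.}
Let $\varphi(s)=\E[1-e^{-s^2S_g^2}]$ and $m(s)=\E[S_ge^{-s^2S_g^2}]$. Write $1/V$ and $1/V^2$ as Gaussian integrals. Mecke's formula for Poisson samples then gives
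\begin{equation}\label{e:mom}
\E[Z]=\frac{2\tau}{\sqrt\pi}\int_0^\infty m\,e^{-\tau\varphi}\,ds,\qquad
\E[Z^2]=\P(V>0)+2\tau^2\int_0^\infty s\,m^2e^{-\tau\varphi}\,ds .
\end{equation}
We need two bounds, valid for all $s>0$:
\begin{equation}\label{e:m}
s|m(s)|+\int_0^s|m(u)|\,du\le C\varphi(s),\qquad|m'(s)|\le\frac2s\,\frac{d}{ds}\varphi(s/\sqrt2).
\end{equation}
The second follows by differentiation from $|y|e^{-y^2/2}\le1$. For the first, note that for $u\le s$,
\[
|m(u)|\le\big|\E[S_g1\{s|S_g|\le1\}]\big|+s\E[S_g^21\{s|S_g|\le1\}]+\E[|S_g|e^{-u^2S_g^2}1\{s|S_g|>1\}].
\]
For small $s$, Step 1 with $b_\tau=1/s$ bounds the first term by $C\varphi(s)/s$. The other two terms are handled directly, using $\int_0^\infty|y|e^{-u^2y^2}du\le1$. For the remaining $s$, the left side of the bound is at most $2$, and $\varphi$ is bounded away from zero.

We next show that
\begin{equation}\label{e:small}
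s\,m(s)/\varphi(s)\to0\quad\text{as }s\downarrow0 .
\end{equation}
Given $s_j\downarrow0$, put $\tau_j=1/\varphi(s_j)$, $\varphi_j(u)=\tau_j\varphi(s_ju)$ and $m_j(u)=\tau_js_jm(s_ju)$. The pair $(\varphi_j,m_j)$ also satisfies \eqref{e:m}. Each $\varphi_j(\sqrt{\cdot})$ is a Bernstein function with value one at one. Along a subsequence, $\varphi_j$ and $m_j$ therefore converge locally uniformly on $(0,\infty)$, to $\varphi_\infty$ and $m_\infty$, say. It suffices to prove that $m_\infty=0$.

If $\varphi_\infty$ is constant, then the second bound in \eqref{e:m} makes $m_\infty$ constant, and the first makes it zero. Otherwise, $\varphi_\infty(\sqrt\cdot)$ is a nonconstant Bernstein function, so $\varphi_\infty$ is strictly increasing. Let $M_j$ be the image of the signed measure $m_j(u)\,du$ under $\varphi_j$. By \eqref{e:m}, $|M_j|([0,y])\le Cy$. Applying \eqref{e:mom} and Step 3 to samples of mean $t\tau_j$ gives $\int e^{-ty}M_j(dy)\to0$ for every $t>0$. Hence $\int\chi\,dM_j\to0$ for every continuous $\chi$ with compact support, because $e^y\chi(y)$ is a uniform limit of polynomials in $e^{-y}$. If $\chi$ is supported in the open interval $\varphi_\infty((0,\infty))$, this yields $\int\chi(\varphi_\infty(u))m_\infty(u)\,du=0$. Thus $m_\infty=0$, which proves \eqref{e:small}.

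By \eqref{e:m}, $\tau\int_0^\infty|m|e^{-\tau\varphi/2}ds\le C$ and $\int_0^\infty|m|\,ds\le C$. For any $s_1>0$, it follows that
\[
\tau^2\int_0^\infty s\,m^2e^{-\tau\varphi}ds\le C\sup_{s\le s_1}\frac{s|m(s)|}{\varphi(s)}+C\tau e^{-\tau\varphi(s_1)/2}.
\]
Let $\tau\to\infty$ and then $s_1\to0$. By \eqref{e:mom} and \eqref{e:small}, $\E[Z^2]\to1$.

\medskip\noindent\textit{Step 5: conclusion.}
Steps 1 and 4 give $\E[Z^{*2}]=1$, while \eqref{e:lim} gives $\E[Z^{*2}/(1+Z^{*2}R^*)]=1$. Since $Z^*\ne0$, we must have $R^*=0$. Hence $R\pto0$ in Poisson samples.

Finally, couple a sample of $G$ clusters with a Poisson sample of mean $G$, so that one contains the other. They differ in $O_p(\sqrt G)$ clusters. By exchangeability, these clusters carry an $o_p(1)$ share of $\widehat Q$ in the larger sample. Therefore $R\pto0$ as $G\to\infty$.\qed

\subsection{Proofs of Corollary \ref{t:cor} and Proposition \ref{t:multi}}\label{p:cor}

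For the corollary, apply Theorem \ref{t:one} to $N_g^{-\lambda}(\Xi_g,S_g)$. By Lemma \ref{l:transfer}, its two stability conditions hold if and only if $N_g^{1-\lambda}$ and $N_g^{\gamma-2\lambda}$ are relatively stable. For any real $p$, the variable $N_g^p$ is relatively stable if and only if $\beta\ge p$. When both conditions hold, the weighted score is integrable, and it is centered because $\E[S_g|N_g]=0$.

For the proposition, \eqref{e:rs} shows that $\mathrm{tr}\,\Xi_g$ is relatively stable. Hence $\sum_g\|\Xi_g\widehat Q^{-1}\|^2\pto0$. Since $a_G\widehat Q^{-1}r\pto v$,
\[
a_Gr'(\widehat\theta-\theta)=\sum_gv'S_g+o_p(\Lambda(S)),\qquad a_G\widehat\sigma=\Big(\sum_g(v'S_g)^2\Big)^{1/2}+o_p(\Lambda(S)).
\]
By hypothesis, both remainders are $o_p(\Lambda(v'S))$. Thus $T(r)$ is asymptotically standard normal if and only if the self-normalized sum of $v'S_g$ is. The claim follows from \eqref{e:ggm}.\qed

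\end{document}
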